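\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}

\title{On the Extension of Baxter's Theorem\\ to Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extension of Baxter's Theorem to Beurling
weights of exponential growth, due to Geronimo and
Mart\'{\i}nez-Finkelshtein. One application of the Cauchy--Schwarz
inequality replaces the scattering function and the Riemann--Hilbert
asymptotics. The extension was stated for all such weights, but it is
false for certain irregular ones. We prove each of its two implications
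for exactly the weights for which it is true.
\end{abstract}

\section{Introduction}

A basic problem in the theory of orthogonal polynomials on the unit
circle $\T$ is to read the smoothness of a measure from the decay of its
recurrence coefficients. Let $\mu$ be a finite positive measure on $\T$
with infinite support, and write
$$
d\mu=w\,dm+d\mu_s,\qquad \langle u,v\rangle=\int u\bar v\,d\mu,\qquad
\|u\|_\mu^2=\langle u,u\rangle ,
$$
where $m$ is normalized Lebesgue measure and $\mu_s$ is singular. The
monic orthogonal polynomials $\Phi_n$ and their reversals
$\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ satisfy
\begin{equation}\label{rec}
\Phi_{n+1}^*(z)=\Phi_n^*(z)-\alpha_n z\Phi_n(z),\qquad
\alpha_n=-\overline{\Phi_{n+1}(0)} .
\end{equation}
We use the following textbook facts \cite[Chapter 1]{OPUC}. The
\emph{Verblunsky coefficients} $\alpha=\{\alpha_n\}_{n\ge0}$ lie in the
open unit disk, and every sequence in that disk occurs. The polynomial
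$\Phi_n^*$ has no zeros in $|z|\le1$. Finally,
\begin{equation}\label{BS}
\|\Phi_n\|_\mu^2=\mu(\T)\prod_{k<n}(1-|\alpha_k|^2),\qquad
\frac{\|\Phi_n\|_\mu^2}{|\Phi_n^*|^2}\,dm\to d\mu\quad\text{weakly}.
\end{equation}

Decay will be measured by a \emph{Beurling weight}, that is, an even
function $\nu:\Z\to[1,\infty)$ with $\nu(0)=1$ and
$\nu(n+k)\le\nu(n)\nu(k)$. Its growth rate is
$$
R=\lim_{n\to+\infty}\nu(n)^{1/n}=\inf_{n\ge1}\nu(n)^{1/n}.
$$
We denote by $\ell_\nu$ the space of one- or two-sided sequences with
$\|u\|_\nu=\sum\nu(n)|u_n|<\infty$, and by $\A_\nu$ the space of functions
on $\T$ whose Fourier coefficients lie in $\ell_\nu$, with the same norm.
For $R=1$ there is the following classical result, which we state only as
background.

\begin{theorem}[Baxter \cite{Baxter}; see {\cite[Chapter 5]{OPUC}}]
If $R=1$, then $\alpha\in\ell_\nu$ precisely when $\mu_s=0$ and
$\log w\in\A_\nu$.
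\end{theorem}

For $R>1$ the function $w$ may have poles in the annulus $1/R<|z|<R$, and
these have to be removed. Answering a question of Simon, Geronimo and
Mart\'{\i}nez-Finkelshtein \cite[Theorem 4]{GM} gave an extension
consisting of two implications.
\begin{enumerate}
\item[(A)] If $\mu_s=0$ and $\log(|p|^2w)\in\A_\nu$ for some polynomial
$p$ without zeros on $\T$, then $\alpha\in\ell_\nu$.
\item[(B)] If $\alpha\in\ell_\nu$ and $1/w$ does not vanish on $|z|=R$,
then $\log(|p|^2w)\in\A_\nu$ for some polynomial $p$ without zeros on $\T$.
\end{enumerate}
In (B) the function $1/w$ extends to $1/R\le|z|\le R$ by
Lemma~\ref{lem:Baxter} below.

The harder implication is (A). Its proof in \cite{GM} uses Baxter's
Theorem, the theorem of Nevai and Totik \cite{NT} on exponential decay, a
product theorem for weights, and an asymptotic formula for $\alpha_n$ in
terms of the scattering function. That formula was obtained by
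Riemann--Hilbert methods in \cite{DO,MMS}, and by iterating the recurrence
in \cite{Simon}. For real stationary processes, Bingham, Inoue and
Kasahara \cite{BIK} expand $\alpha_n$ in a multilinear series in the
coefficients of the same function. We need none of these results. We start
from the classical identity used by Nevai and Totik and estimate it term by
term, after which (A) follows by summing a geometric series. For (B) we
follow Baxter and \cite{GM}, and supply a division step that is left
unproved in \cite{GM}.

In \cite{GM} both implications are asserted for every Beurling weight with
$R>1$, and in that generality neither is true. Let $R_*$ be the supremum
of the numbers $\rho>0$ for which there is a constant $C_\rho$ with
\begin{equation}\label{G}
\rho^j\nu(n)\le C_\rho\,\nu(n+j)\qquad\text{for all } n,j\ge0 .
\end{equation}
This quantity is familiar from the spectral theory of weighted shifts
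\cite{Shields}. Inequality \eqref{G} holds for every $\rho<R_*$, and
taking $n=0$ shows that $R_*\le R$. We prove that
$$
\text{(A) holds for all }\mu\iff R_*\ge1,\qquad\qquad
\text{(B) holds for all }\mu\iff R_*=R .
$$
Every weight that is nondecreasing on $\Z_+$ has $R_*\ge1$. The usual
weights $R^{|n|}\sigma(n)$, with $\sigma$ a Beurling weight of growth rate
$1$, have $R_*=R$, because $\sigma(n)\le\sigma(j)\sigma(n+j)$.

Section~\ref{sec:proof} contains the whole proof of the extension.
Section~\ref{sec:sharp}, which is not used in that proof, shows that the
conditions on $R_*$ are necessary and exhibits weights that violate them.
From now on $R>1$.

\section{A direct proof of the extension}\label{sec:proof}

The space $\A_\nu$ is a commutative Banach algebra, and complex conjugation
is an isometry of it. Let $\A_\nu^+$ be the subalgebra of power series
$h=\sum_{k\ge0}h_kz^k$. Since $\nu(k)\ge R^k$, such an $h$ is analytic in
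$|z|<R$, continuous in $|z|\le R$, and bounded there by $\|h\|_\nu$. For
(B) we use the Wiener--L\'evy theorem in the form
\begin{equation}\label{WL}
h\in\A_\nu^+,\quad h\ne0\text{ in }|z|\le R
\quad\Longrightarrow\quad h=e^g\text{ with }g\in\A_\nu^+ .
\end{equation}
Indeed, the characters of $\A_\nu^+$ are the evaluations at the points of
$|z|\le R$. So $h(tz)$, $0\le t\le1$, is a path of invertible elements
joining a constant to $h$, and the identity component of the group of
invertible elements consists of exponentials
\cite[Chapters 10, 11]{Rudin}.

We say that $f=\sum_{k\ge0}f_kz^k$ \emph{represents} $\mu$ if
$$
\sum|f_k|<\infty,\qquad f\ne0\text{ in }|z|\le1,\qquad f(0)>0,\qquad
d\mu=|f|^{-2}dm .
$$
By the maximum principle there is at most one such $f$; its reciprocal is
the Szeg\H{o} function. The first lemma and its proof go back to Baxter
\cite{Baxter}.

\begin{lemma}\label{lem:Baxter}
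If $\alpha\in\ell_\nu$, then $\Phi_n^*$ converges in $\A_\nu^+$, and a
positive multiple $f$ of the limit represents $\mu$. In particular,
$\mu_s=0$ and $1/w=f(z)\overline{f(1/\bar z)}$.
\end{lemma}

\begin{proof}
On $\T$ the recurrence \eqref{rec} reads
$\Phi_{n+1}^*-\Phi_n^*=-\alpha_nz^{n+1}\overline{\Phi_n^*}$. Hence
\begin{equation}\label{step}
\|\Phi_{n+1}^*-\Phi_n^*\|_\nu\le\varepsilon_n\|\Phi_n^*\|_\nu,\qquad
\varepsilon_n=\nu(n+1)|\alpha_n| .
\end{equation}
Since $\sum\varepsilon_n\le\nu(1)\|\alpha\|_\nu$, the norms
$\|\Phi_n^*\|_\nu$ are bounded by $\prod(1+\varepsilon_k)<\infty$, and
$\Phi_n^*$ converges to some $F\in\A_\nu^+$ with $F(0)=1$. The same
identity gives $|\Phi_n^*|\ge\prod_{k\ge0}(1-|\alpha_k|)>0$ on $\T$, and so
in $|z|\le1$ by the minimum principle. Thus $F$ has no zeros there. By
\eqref{BS}, $\|\Phi_n\|_\mu$ tends to some $c>0$ and
$d\mu=c^2|F|^{-2}dm$. Take $f=F/c$.
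\end{proof}

The next estimate is all that is needed in the opposite direction.

\begin{lemma}\label{lem:key}
Let $f$ represent $\mu$. Put $D=1/f=\sum_{k\ge0}D_kz^k$ and
$\tau_j=\bigl(\sum_{k\ge j}|D_k|^2\bigr)^{1/2}$. Then
$$
|\alpha_{n-1}|\le f(0)\,\tau_0\sum_{j\ge0}\tau_j\,|f_{n+j}|,\qquad n\ge1 .
$$
\end{lemma}

\begin{proof}
Since $\bar f\,d\mu=D\,dm$, every polynomial $q$ satisfies
\begin{equation}\label{repr}
\langle q,f\rangle=\int qD\,dm=\frac{q(0)}{f(0)} .
\end{equation}
Take $q=\Phi_n$, which is orthogonal to $1,\dots,z^{n-1}$, and use
$z^{-n}\Phi_n=\overline{\Phi_n^*}$ on $\T$:
$$
\frac{\Phi_n(0)}{f(0)}
=\sum_{j\ge0}\overline{f_{n+j}}\,\langle\Phi_n,z^{n+j}\rangle
=\sum_{j\ge0}\overline{f_{n+j}}\int D\;\overline{z^j\Phi_n^*D}\;dm .
$$
The function $z^j\Phi_n^*D$ has no Fourier coefficients of index below
$j$, and its norm in $L^2(m)$ is $\|\Phi_n\|_\mu\le\|z^n\|_\mu=\tau_0$. By
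the Cauchy--Schwarz inequality the last integral has modulus at most
$\tau_j\tau_0$.
\end{proof}

\begin{remark}
Formula \eqref{repr} with $q=\Phi_n$ appears in the books of Geronimus and
Freud, and it is the basis of the inverse theorem of Nevai and Totik
\cite{NT}; see \cite[(4.13)]{Simon}. Orthogonality alone turns it into
$|\alpha_{n-1}|\le C\sum_{k\ge n}|f_k|$, which would suffice for (A) when
$R_*>1$. Keeping the factor $\tau_j$ lets us reach $R_*=1$, and hence all
nondecreasing weights.
\end{remark}

We can now prove the extension of Baxter's Theorem.

\begin{theorem}\label{thm:main}
Let $\nu$ be a Beurling weight with $R>1$. If $R_*\ge1$, then {\rm(A)}
holds. If $R_*=R$, then {\rm(B)} holds as well.
\end{theorem}

\begin{proof}
(A) Replacing a factor $z-\zeta$ of $p$ by $1-\bar\zeta z$ does not change
$|p|$ on $\T$. So we may assume that $p$ has no zeros in $|z|\le1$, and
that $p(0)>0$. Write $\log(|p|^2w)=\sum c_kz^k=g+\bar g$, where
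$g=c_0/2+\sum_{k\ge1}c_kz^k\in\A_\nu^+$. Then
\begin{equation}\label{fact}
f=p\,e^{-g}\in\A_\nu^+\quad\text{represents }\mu .
\end{equation}
As $R>1$, the function $1/f$ is analytic in a disk of radius larger than
$1$. Hence $\tau_j=O(r^j)$ for some $r<1$. Fix $\rho\in(r,1)$, so that
$\rho<R_*$. Lemma~\ref{lem:key} and \eqref{G} give
$$
\sum_{n\ge1}\nu(n)|\alpha_{n-1}|
\le C\sum_{j\ge0}r^j\sum_{n\ge1}\nu(n)|f_{n+j}|
\le C\,C_\rho\,\|f\|_\nu\sum_{j\ge0}\Bigl(\frac r\rho\Bigr)^j<\infty .
$$
Since $\nu(n-1)\le\nu(1)\nu(n)$, we conclude that $\alpha\in\ell_\nu$.

(B) Let $f\in\A_\nu^+$ be given by Lemma~\ref{lem:Baxter}. By hypothesis
$f\ne0$ on $|z|=R$. So $f$ has finitely many zeros in $|z|\le R$, all of
them in $1<|z|<R$. Let $p$ be the monic polynomial with these zeros,
counted with multiplicity.

If $u\in\A_\nu^+$ vanishes at a point $\zeta$ with $|\zeta|<R$, then
$$
\frac{u(z)}{z-\zeta}=\sum_{n\ge0}z^n\sum_{j\ge0}\zeta^ju_{n+j+1} .
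$$
Choose $\rho$ with $|\zeta|<\rho<R=R_*$. By \eqref{G} the norm of this
series is at most
$C_\rho\|u\|_\nu\sum_{j\ge0}|\zeta|^j\rho^{-j-1}<\infty$. Removing the
zeros of $f$ one at a time, we find that $f/p\in\A_\nu^+$. By \eqref{WL},
$f/p=e^{g}$ with $g\in\A_\nu^+$, and so
$\log(|p|^2w)=-g-\bar g\in\A_\nu$.
\end{proof}

\begin{remark}
After \eqref{fact}, the proof of (A) uses only that $f\in\A_\nu^+$.
Together with Lemma~\ref{lem:Baxter}, this shows that for $R_*\ge1$
$$
\alpha\in\ell_\nu\iff\mu\text{ is represented by some }f\in\A_\nu^+ .
$$
The right-hand condition is preserved when two weights $w$ are multiplied.
So for these $\nu$ the product theorem \cite[Theorem 3]{GM} is an immediate
consequence.
\end{remark}

\section{Necessity of the conditions on the weight}\label{sec:sharp}

To show that Theorem~\ref{thm:main} cannot be improved we need lower bounds
for $\alpha$, and here the scattering function is useful. Write $X_k$ for
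the Fourier coefficients of a continuous function $X$ on $\T$, and let $\M$
be the space of those $X$ for which $\{X_{-n}\}_{n\ge0}\in\ell_\nu$. Each
$X\in\M$ is the sum of an element of $\A_\nu$ and a function with only
positive frequencies. Therefore $\M$ is stable under multiplication by
elements of $\A_\nu^+$.

The next lemma is the case $R>1$ of \cite[Theorem 2]{GM}. Its error term is
that of \cite[Chapter 7]{OPUC}, which was sharpened in \cite{DO,MMS,Simon}.
We give a proof by orthogonal projection that needs no condition on $R_*$.

\begin{lemma}\label{lem:scat}
Let $f$ represent $\mu$, and let $\Sc=\bar f/f$ on $\T$. Then
$\alpha\in\ell_\nu$ if and only if $\Sc\in\M$, and in that case
\begin{equation}\label{born}
\Sc_{-n}=\Phi_n(0)+O(R^{-2n}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_n$ be the orthogonal projection of $L^2(\mu)$ onto the polynomials
of degree at most $n$, and let $\delta_n=\|f-Q_nf\|_\mu$. Since $\Phi_n^*$
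is orthogonal to $z,\dots,z^n$ and $\Phi_n^*(0)=1$, every such polynomial
$q$ satisfies $\langle q,\Phi_n^*\rangle=q(0)\|\Phi_n^*\|_\mu^2$. Comparing
with \eqref{repr}, we get $Q_nf=c\,\Phi_n^*$ for some $c>0$. The isometry
$u\mapsto z^n\bar u$ commutes with $Q_n$, so $Q_n(z^n\bar f)=c\,\Phi_n$ and
$\|z^n\bar f-c\,\Phi_n\|_\mu=\delta_n$. As $\|f\|_\mu=1$,
$$
\langle c\,\Phi_n,c\,\Phi_n^*\rangle=\Phi_n(0)\|Q_nf\|_\mu^2
=\Phi_n(0)(1-\delta_n^2).
$$
This differs from $\langle z^n\bar f,f\rangle=\Sc_{-n}$ by at most
$\delta_n^2$. Therefore
$$
|\Sc_{-n}-\Phi_n(0)|\le2\delta_n^2
\le2\mu(\T)\Bigl(\sum_{k>n}|f_k|\Bigr)^2 .
$$
If $\alpha\in\ell_\nu$, then $f_n=O(R^{-n})$ by Lemma~\ref{lem:Baxter}. If
$\Sc\in\M$, the same bound holds, because $\bar f=\Sc f$ gives
$\overline{f_n}=\sum_{j\ge0}\Sc_{-n-j}f_j$. In either case \eqref{born}
follows. Since $\{R^{-2n}\}_{n\ge0}\in\ell_\nu$, so does the equivalence.
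\end{proof}

In particular, (A) with constant $p$ is true for every weight, because
\eqref{fact} then gives $\Sc=e^{g-\bar g}\in\A_\nu$. The obstruction comes
from zeros of $f$. For $0<\rho<R$ and a one-sided sequence
$u\in\ell_\nu$, put
$$
(K_\rho u)_n=\sum_{j\ge0}\rho^ju_{n+j},\qquad n\ge0 .
$$

\begin{lemma}\label{lem:zero}
Let $\mu$ be represented by $f=(1-az)h$, where $1/R<a<1$ and
$h,1/h\in\A_\nu^+$. If $\alpha\in\ell_\nu$, then both $K_a\{h_n\}$ and
$K_{1/a}\{\Phi_n(0)\}$ belong to $\ell_\nu$.
\end{lemma}

\begin{proof}
Let $Y=\bar h/f$. On $\T$ we have
$$
\Sc=(1-a/z)Y,\qquad (1-a^2)Y=\Sc+\frac az\,\frac{\bar h}{h} .
$$
The last term lies in $\A_\nu$, and $\Sc\in\M$ by Lemma~\ref{lem:scat}.
Hence $Y\in\M$, and so $hY=\bar h/(1-az)\in\M$. The coefficient of $z^{-n}$
in this function is $\sum_ja^j\overline{h_{n+j}}$, which proves the first
claim.

Next, $\Sc_{-n}=Y_{-n}-aY_{1-n}$, with $Y_{-n}=O(R^{-n})$ and $aR>1$. By
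telescoping,
$$
\sum_{j\ge0}a^{-j}\Sc_{-n-j}=-aY_{1-n},
$$
so $K_{1/a}\{\Sc_{-n}\}\in\ell_\nu$. The second claim now follows from
\eqref{born}, since $K_{1/a}$ preserves the bound $O(R^{-2n})$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\nu$ be a Beurling weight with $R>1$. If $R_*<1$, then {\rm(A)} fails
for some $\mu$. If $R_*<R$, then {\rm(B)} fails for some $\mu$.
\end{theorem}

\begin{proof}
We first show that for $R_*<\rho<R$ there are sequences $u$, of arbitrarily
small norm $\|u\|_\nu$, such that
\begin{equation}\label{bad}
u_n\ge0,\qquad u_0=u_1=0,\qquad K_\rho u\notin\ell_\nu .
\end{equation}
Since \eqref{G} fails, we can choose $n_i,j_i\ge0$ with
$\rho^{j_i}\nu(n_i)\ge2^i\nu(N_i)$, where $N_i=n_i+j_i$. Necessarily
$N_i\to\infty$. Let $e_N$ be the $N$th unit sequence, and for large $I$ put
$u=\sum_{i>I}2^{-i}\nu(N_i)^{-1}e_{N_i}$. Then $\|u\|_\nu=2^{-I}$, while by
positivity each $i>I$ contributes at least $1$ to $\|K_\rho u\|_\nu$.

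Suppose that $R_*<1$. Choose $a$ with $\max(R_*,1/R)<a<1$, and take $u$ as
in \eqref{bad} with $\rho=a$ and $\|u\|_\nu<1$. The function
$h=1+\sum u_nz^n$ has a logarithm in $\A_\nu^+$. The measure represented by
$(1-az)h$ therefore satisfies the hypothesis of (A) with $p=1-az$. But
$K_a\{h_n\}\notin\ell_\nu$, so $\alpha\notin\ell_\nu$ by
Lemma~\ref{lem:zero}.

Now suppose that $R_*<R$. Choose $\rho$ and $b$ with
$\max(1,R_*)<\rho<1/b<R$, and take a small $u$ as in \eqref{bad}. Let $\mu$
have the coefficients $\alpha_0=b$ and $\alpha_n=-u_{n+1}$ for $n\ge1$.
Then $\alpha\in\ell_\nu$, $\Phi_1^*=1-bz$, and $\Phi_n(0)=u_n$ for $n\ge2$.
The limit $F$ of $\Phi_n^*$ has real coefficients, and by \eqref{step}
$$
\|F-(1-bz)\|_\nu\le\|1-bz\|_\nu\bigl(e^{\|u\|_\nu}-1\bigr).
$$
If $u$ is small enough, then $F(\rho)>0>F(R)$, and by Rouch\'e's theorem
$F$ has just one zero in $|z|\le R$, which is simple. This zero is thus a
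real number $1/a\in(\rho,R)$. By Lemma~\ref{lem:Baxter}, $\mu$ satisfies
the hypothesis of (B).

If the conclusion of (B) held, \eqref{fact} would give $f=pe^{-g}$ with
$g\in\A_\nu^+$ and a polynomial $p$ vanishing at $1/a$. Then $h=f/(1-az)$
would lie in $\A_\nu^+$ and have no zeros in $|z|\le R$, so
$1/h\in\A_\nu^+$ by \eqref{WL}. Lemma~\ref{lem:zero} would give
$K_{1/a}\{\Phi_n(0)\}\in\ell_\nu$. This is impossible, because for $n\ge2$
that sequence dominates $K_\rho u$.
\end{proof}

It remains to see that both cases of Theorem~\ref{thm:sharp} occur.

\begin{example}
For an integer $x\ge0$ let $s(x)$ be the number of ones in its binary
expansion, and let $\psi(x)=x+s(x)$. The function $\psi$ is subadditive.
For $n\in\Z$ define
$$
\phi_1(n)=\min\{\psi(x)+\psi(y):x,y\ge0,\ x-y=n\},\qquad
\phi_2(n)=\min\{\psi(x):x\ge|n|\}.
$$
Both functions are even and subadditive, and
$|n|\le\phi_i(n)\le\psi(|n|)$. Hence $\nu_i=2^{\phi_i}$ are Beurling
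weights with $R=2$, and $\nu_2$ is nondecreasing on $\Z_+$.

Let $j\ge1$ and $N=2^{3j}$. For $x\ge N$ we have $\psi(x)\ge N+1=\psi(N)$.
For $N-j\le x<N$ we have $s(x)=3j-s(N-1-x)\ge2j+1$, so $\psi(x)\ge N+j+1$.
Also, $x-y=N-j$ with $x\ge N$ forces $y\ge j$. It follows that
$$
\phi_1(N-j)\ge N+j+1\ge\phi_1(N)+j,\qquad \phi_2(N-j)=N+1=\phi_2(N).
$$
Since $j$ is arbitrary, $R_*\le1/2$ for $\nu_1$ and $R_*=1$ for $\nu_2$.
Thus both (A) and (B) fail for $\nu_1$, while for $\nu_2$ the implication
(A) holds and (B) fails.
\end{example}

\begin{remark}
These examples locate two gaps in \cite{GM}. First, Lemma 2 there is proved
for increasing weights but is later applied to arbitrary ones. Second, the
last step of the proof of (B) takes for granted that $f/p\in\A_\nu^+$. This
division is the only place where our proof of (B) uses $R_*=R$, so it must
fail for $\nu_2$. The division lemma stated for increasing weights in
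\cite[Lemma 4.2]{GI} therefore also needs an additional hypothesis.
\end{remark}

\end{document}
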